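\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\def\real{{\mathbb R}}
\def\S{{\mathcal S}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\V{{\mathcal V}}
\def\Ex{{\mathbb E}}
\def\one{{\mathbf 1}}
\def\step#1{\medskip\noindent$\underline{\text{Step #1}}$.\enspace}

\begin{document}

\title{The Stein-Weiss inequality with optimal remainder terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The deficit in the sharp $L^p$ Stein-Weiss inequality is shown to be
comparable to an explicit quadratic energy, for all $1<p<\infty$ and all
admissible weights. For weights singular along a subspace this gives
Hardy-Sobolev-Maz'ya inequalities of fractional and higher order with the
optimal Lorentz norm. For a point singularity it gives stability with the
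optimal exponent $2p$, and determines the best exponent in the Cianchi-Ferone
estimate for Hardy's inequality. The sharp constant for logarithmic
remainders is calculated, and the admissible borderline remainders are
characterized by an ordinary differential equation.
\end{abstract}
\maketitle

When a sharp inequality has no extremal functions, one wants to know what the
gap between its two sides measures. This paper answers that question for the
Stein-Weiss potential acting on $L^p$. Write
$w=(x,v)\in\real^n\times\real^m$ with $n\ge0$, $m\ge1$ and $N=n+m$. The
weights are powers of $|v|$, so they are singular at a point if $n=0$ and
along a subspace if $n\ge1$. Unless otherwise stated,
\begin{equation}\label{range}
1<p<\infty,\quad a=\frac mp-\alpha>0,\quad b=\frac m{p'}-\beta>0,\quad
s=\alpha+\beta>0,
\end{equation}
so that $a+b+s=m$. The starting point is the following result of Beckner
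\cite[Theorems 2, 3 and 5]{Be1}. For $n=0$ it is also due to Samko \cite{Sam},
and for $n=\beta=0$ to Herbst \cite{He}.

\subsection*{Stein-Weiss inequality}
The operator
\begin{gather*}
Tf=G^{-1}\,|v|^{-\alpha}\Big(|w|^{s-N}*\big(|v|^{-\beta}f\big)\Big),\\
G=G(a,b)=\pi^{N/2}\,
\frac{\Gamma(\frac s2)\,\Gamma(\frac a2)\,\Gamma(\frac b2)}
{\Gamma(\frac{N-s}2)\,\Gamma(\frac{m-a}2)\,\Gamma(\frac{m-b}2)},
\end{gather*}
has norm one on $L^p(\real^N)$. In particular
\begin{equation}\label{SW}
\D(f)=\|f\|_p^p-\|Tf\|_p^p\ge0 .
\end{equation}

\subsection*{Hardy-Rellich inequality}
If $g\in\S(\real^N)$ and $f=|v|^\beta(-\Delta)^{s/2}g$, then
$Tf=\Lambda|v|^{-\alpha}g$, and \eqref{SW} becomes
\begin{equation}\label{HR}
\Lambda\,\big\||v|^{-\alpha}g\big\|_p\le\big\||v|^\beta(-\Delta)^{s/2}g\big\|_p,
\qquad
\Lambda=2^s\,\frac{\Gamma(\frac{m-a}2)\,\Gamma(\frac{m-b}2)}
{\Gamma(\frac a2)\,\Gamma(\frac b2)} .
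\end{equation}

\medskip
We strengthen \eqref{SW} and \eqref{HR} throughout the range \eqref{range},
keeping the sharp constants. Theorem~\ref{t1} determines $\D(f)$ up to a
constant factor. Theorems~\ref{t2} and~\ref{t3} find exactly which Lorentz
norms it controls, and with which power. Theorem~\ref{t4} treats gradient
estimates, and Theorem~\ref{t5} gives the second sharp constant, the one in
front of a logarithmic remainder.

The functions $f$ that occur in \eqref{HR} are dense in $L^p$. Indeed, if
$\phi\in L^{p'}$ annihilates them, then the Fourier transform of
$|v|^\beta\phi$ is supported at the origin. So $|v|^\beta\phi$ is a
polynomial, and it vanishes because $\beta p'<m$. Hence the statements below
about $T$, including their optimality, transfer to $(-\Delta)^{s/2}$.

The constants in $\lesssim$ and $\simeq$ depend only on dimensions, exponents
and fixed auxiliary functions. The Lorentz norm on $\real^N$ is
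$\|F\|_{q,r}=\|t^{1/q}F^*(t)\|_{L^r(dt/t)}$. When $n=0$, integrals in $x$ are
omitted and norms in $x$ are absolute values. Three auxiliary lemmas are
proved in the Appendix.

As in \cite{Be1}, dilation invariance is used first. Put
$d\nu=|v|^{-m}dv$, $d\mu=dx\,d\nu$ and $h=|v|^{m/p}f$. Then
$\|f\|_p=\|h\|_{L^p(\mu)}$ and $|v|^{m/p}Tf=Ph$, where
\[
Ph(w)=\int k(w,w')h(w')\,d\mu(w'),\qquad
k(w,w')=\frac{|v|^a\,|v'|^b}{G\,|w-w'|^{n+a+b}} .
\]
The integral of $k$ in $x'$ is a constant times $|v|^a|v'|^b|v-v'|^{-a-b}$.
The Riesz composition formula \cite[Lemma 1]{Be1} then gives
\begin{equation}\label{markov}
\int k(w,w')\,d\mu(w')=\int k(w,w')\,d\mu(w)=1 .
\end{equation}
Let $A_j=\{2^j\le|v|<2^{j+1}\}$, $S_j=\real^n\times A_j$ and
$\varepsilon=\min(a,b)$. The number $\nu(A_j)$ does not depend on $j$, and
\begin{gather}
\int_{S_i}k(w,w')\,d\mu(w')\lesssim2^{-\varepsilon|i-j|}\quad
\text{for }w\in S_j,\label{shell}\\
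k(w,w')\gtrsim|v|^{-n}\quad\text{when }|v'|\simeq|v|\text{ and }
|x-x'|\lesssim|v|.\label{lower}
\end{gather}

For $p=2$ and $n=0$, exact formulas for the deficit were found by Moroz and
Van Schaftingen \cite{MV} and by Beckner \cite{Be2}. The nonlinear ground
state representation of Frank and Seiringer \cite{FS} applies to the Gagliardo
seminorm, which for $p\ne2$ is not equivalent to the norm in \eqref{HR}. The
first theorem reduces every $p$ to a single quadratic form.

\begin{thm}\label{t1}
{\bf (two-sided estimate for the deficit)}
For $f\in L^p(\real^N)$ let $h=|v|^{m/p}f$ and $H=|h|^{p/2-1}h$. Then
\begin{equation}\label{two}
\D(f)\simeq\E(H):=\iint_\Omega|H(w)-H(w')|^2\,|v|^{-n}\,d\mu(w)\,d\mu(w'),
\end{equation}
where $\Omega=\{(w,w'):\ |v|/4\le|v'|\le4|v|,\ |x-x'|\le|v|\}$.
\end{thm}

\begin{proof}
\step{1}
Use \eqref{markov}, and apply Lemma~\ref{l1} to each probability measure
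$k(w,\cdot)\,d\mu$:
\[
\D(f)=\int\big(P|h|^p-|Ph|^p\big)\,d\mu\simeq
\V:=\int\big(P|H|^2-|PH|^2\big)\,d\mu .
\]
Now
\[
2\V=\iiint k(w_0,w)k(w_0,w')\,|H(w)-H(w')|^2\,d\mu(w_0)\,d\mu(w)\,d\mu(w').
\]
For $(w,w')\in\Omega$, restrict $w_0$ to the set $|x_0-x|\le|v|$,
$|v|\le|v_0|\le2|v|$. This set has measure $\simeq|v|^n$, and both kernels are
$\gtrsim|v|^{-n}$ on it by \eqref{lower}. Thus $\V\gtrsim\E(H)$.

\step{2}
Let $H_j(x)$ be the $\nu$-average of $H(x,\cdot)$ over $A_j$. With norms in
$L^2(\real^n)$, set
\begin{gather*}
\E_1=\sum_j\int_{A_j}\|H(\cdot,v)-H_j\|^2\,d\nu,\qquad
\E_2=\sum_j\|H_{j+1}-H_j\|^2,\\
\E_3(\delta)=\sum_j\int_{\real^n}\min(1,2^j|\xi|)^\delta\,
|\hat H_j(\xi)|^2\,d\xi,
\end{gather*}
where $\E_3=0$ if $n=0$. We claim that for every $\delta>0$
\begin{equation}\label{disc}
\E_1+\E_2+\E_3(\delta)\lesssim\E(H).
\end{equation}
The set $\Omega$ contains all pairs with $v\in A_j$, $v'\in A_j\cup A_{j+1}$
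and $x'=x+z$, $|z|\le2^j$. Average over $v'$, or over both $v$ and $v'$, using
Jensen's inequality. It follows that $\E(H)$ dominates the sum over $j$ of the
mean over $|z|\le2^j$ of
\[
\int_{A_j}\|H_j(\cdot+z)-H(\cdot,v)\|^2d\nu+\|H_j(\cdot+z)-H_j\|^2
+\|H_{j+1}(\cdot+z)-H_j\|^2 .
\]
By Plancherel's theorem the middle term contributes $\simeq\E_3(2)$. The
triangle inequality then bounds $\E_1$ and $\E_2$.

For general $\delta$, fix $\xi\ne0$, write $c_j=\hat H_j(\xi)$, and let $i$ be
the least integer with $2^i|\xi|\ge1$. For $j<i$,
\[
|c_j|^2\le2|c_i|^2+2(i-j)\sum_l|c_{l+1}-c_l|^2,\qquad
(2^j|\xi|)^\delta\le2^{\delta(j-i+1)} .
\]
Multiply these inequalities, sum over $j<i$ and integrate in $\xi$. This gives
$\E_3(\delta)\lesssim\E_2+\E_3(2)$ and proves \eqref{disc}.

\step{3}
A variance is at most the mean square deviation from any constant. For
$w\in S_j$ use the constant $H_j(x)$, and for $w'\in S_i$ write
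\[
H(w')-H_j(x)=[H(w')-H_i(x')]+[H_i(x')-H_j(x')]+[H_j(x')-H_j(x)] .
\]
By \eqref{markov} the first bracket contributes $\lesssim\E_1$ to $\V$. By
\eqref{shell} the second contributes
$\lesssim\sum_{i,j}2^{-\varepsilon|i-j|}\|H_i-H_j\|^2\lesssim\E_2$. For the
third, fix $0<\delta<\min(a,2)$. Then
$\int k(w,w')|w-w'|^\delta d\mu(w')=C|v|^\delta$ with $C<\infty$, and so
\[
\int k(w,w')\,|e^{2\pi i\xi\cdot(x'-x)}-1|^2\,d\mu(w')
\lesssim\min(1,|v||\xi|)^\delta .
\]
By Plancherel's theorem this bracket contributes $\lesssim\E_3(\delta)$. Hence
\begin{equation}\label{upper}
\D(f)\lesssim\E_1+\E_2+\E_3(2)\lesssim\E(H).\qedhere
\end{equation}
\end{proof}

The form $\E$ does not involve $p$, $\alpha$ or $\beta$. It will be used
through the following decomposition. For a function $u$ on $\real^n$ write
$[u]_{j,\rho}=2^{jn(1/p-1/\rho)}\|u\|_{L^\rho(\real^n)}$.

\begin{cor}\label{c1}
Every $h\in L^p(\mu)$ satisfies $|h|\lesssim h_1+h_2$ with $h_1,h_2\ge0$.
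Here $\|h_1\|_{L^p(\mu)}^p\lesssim\E(H)$, the function $h_2$ has the form
$u_j(x)$ on each $S_j$, and
\begin{align}
\sum_j[u_j]_{j,\rho}^p&\lesssim\E(H)&&\text{for each }p<\rho\le\infty,
\text{ if }n\ge1,\label{u1}\\
\sup_ju_j^{2p}&\lesssim\E(H)\,\|h\|_{L^p(\mu)}^p&&\text{if }n=0.\label{u0}
\end{align}
\end{cor}

\begin{proof}
Let $U_j$ be the part of $H_j$ with frequencies $|\xi|\le2^{-j}$, with
$U_j=H_j$ if $n=0$. On $S_j$ set $h_1=|H-U_j|^{2/p}$ and $u_j=|U_j|^{2/p}$.
Then $\|h_1\|_{L^p(\mu)}^p\lesssim\E_1+\E_3(2)$. If $n\ge1$, choose
$0<\delta<n(1-p/\rho)$. The Hausdorff-Young and H\"older inequalities give
\[
[u_j]_{j,\rho}^p=2^{jn(1-p/\rho)}\|U_j\|_{2\rho/p}^2
\lesssim\int_{|\xi|\le2^{-j}}(2^j|\xi|)^\delta|\hat H_j|^2\,d\xi ,
\]
and \eqref{u1} follows from \eqref{disc}. If $n=0$, then
\[
|H_j|^2=\sum_{l\ge j}\big(|H_l|^2-|H_{l+1}|^2\big)
\le2\,\E_2^{1/2}\Big(\sum_l|H_l|^2\Big)^{1/2},
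\]
which gives \eqref{u0}.
\end{proof}

Maz'ya \cite{Ma} discovered that the deficit in Hardy's inequality for a
subspace controls a Sobolev norm when $p=2$. The first-order result was
extended to $p\ge2$ in \cite{BFT}, and recently to $1<p<2$ by Banerjee,
Kijaczko and Sahu \cite{BKS}. There are versions for the Gagliardo seminorm
\cite{DK,KS}, and Lu and Yang \cite{LY1,LY2} treated higher and fractional
orders on a half-space for $p=2$. We know of no earlier result of this kind for
$(-\Delta)^{s/2}$ with $p\ne2$.

\begin{thm}\label{t2}
{\bf (Stein-Weiss potentials with Sobolev remainder)}
Let $n\ge1$, $0<q<\infty$, $0<r\le\infty$ and $\tau=N/p-N/q$. There is a
constant $c>0$ such that
\begin{equation}\label{HSM}
\|Tf\|_p^p+c\,\big\||v|^\tau Tf\big\|_{q,r}^p\le\|f\|_p^p
\qquad\text{for all }f\in L^p(\real^N)
\end{equation}
if and only if $0<\tau\le s$ and $r\ge p$.
\end{thm}

\begin{proof}
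Let $0<\tau\le s$. Since $|v|^\tau|Tf|\lesssim|v|^{\tau-m/p}(Ph_1+Ph_2)$,
Lemma~\ref{l2}, Corollary~\ref{c1} and Theorem~\ref{t1} give
$\||v|^\tau Tf\|_{q,p}^p\lesssim\D(f)$. This is \eqref{HSM} for $r=p$, and
larger $r$ follow by inclusion. Three examples prove necessity.

Suppose $\tau>s$. Let $f=\lambda^{-N/p}$ on a ball of small radius $\lambda$
centered on $|v|=1$, and $f=0$ elsewhere. Then $\|f\|_p\simeq1$ and
$Tf\gtrsim\lambda^{s-N/p}$ on the ball. So
$\||v|^\tau Tf\|_{q,r}\gtrsim\lambda^{s-\tau}\to\infty$.

Suppose $\tau\le0$. Take smooth nonnegative functions $\varphi$ and $\chi$,
where $\varphi$ is supported in $[-2,-\frac12]$ and equals $1$ on
$[-\frac32,-1]$, and $\chi$ has compact support and equals $1$ for $|x|\le2$.
For a large integer $M$ let
\begin{equation}\label{test}
H=\chi(x)\,\varphi(j/M)\quad\text{on }S_j .
\end{equation}
Then $\D(f)\lesssim1/M$ by \eqref{upper}. By \eqref{lower}, $Ph\gtrsim1$ on
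$\{|x|\le1\}\times A_{-M}$. Hence
$\||v|^\tau Tf\|_{q,r}\gtrsim2^{-M\tau n/N}\ge1$, and \eqref{HSM} fails.

Finally let $h=2^{-jn/p}$ on $\{|x|\le2^j\}\times A_j$ for $1\le j\le M$, and
$h=0$ elsewhere. On the $j$th set, which has volume $\simeq2^{jN}$,
\eqref{lower} gives $|v|^\tau Tf\gtrsim2^{-jN/q}$. Thus
$\||v|^\tau Tf\|_{q,r}\gtrsim M^{1/r}$ while $\|f\|_p\simeq M^{1/p}$, which
forces $r\ge p$.
\end{proof}

The first and third examples use only $\D(f)\le\|f\|_p^p$. So for $q>p$ the
deficit controls every one of these norms that $\|f\|_p$ itself controls. The
choice $\tau=s$ gives the critical case.

\begin{cor}\label{c2}
For $n\ge1$, $sp<N$, $p^*=Np/(N-sp)$ and $g\in\S(\real^N)$,
\[
\big\||v|^\beta(-\Delta)^{s/2}g\big\|_p^p-\Lambda^p\big\||v|^{-\alpha}g\big\|_p^p
\gtrsim\big\||v|^\beta g\big\|_{p^*,p}^p
\gtrsim\big\||v|^\beta g\big\|_{p^*}^p .
\]
\end{cor}

\noindent
For example, when $2p<m<N$ and $s=2$,
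\[
\int_{\real^N}|\Delta g|^p\,dw-\Big[\frac{m(m-2p)}{p\,p'}\Big]^p
\int_{\real^N}\frac{|g|^p}{|v|^{2p}}\,dw\ \ge\ c\,\|g\|_{p^*,p}^p .
\]

For a point singularity a remainder of this form is impossible, and an
interpolation inequality takes its place. Related inequalities appear in
Dietze and Nam \cite{DN} and in \cite{DDLL}.

\begin{thm}\label{t3}
{\bf (stability)}
Let $n=0$, $q<\infty$, $0<\tau=m/p-m/q\le s$, $p\le r\le\infty$ and
$\theta\ge0$. The inequality
\begin{equation}\label{stab}
\big\||v|^\tau Tf\big\|_{q,r}^p\lesssim\D(f)^\theta\,\|f\|_p^{p(1-\theta)}
\end{equation}
holds for all nonzero $f\in L^p(\real^m)$ if and only if
$\theta\le\frac12(1-p/r)$.
\end{thm}

\begin{proof}
Here $|v|^\tau Tf=|v|^{-m/q}Ph$ and $|v|^{-m/q}\in L^{q,\infty}$. Apply
Lemma~\ref{l2} to $h_1$, and use $Ph_2\le\sup_ju_j$ with \eqref{u0}. Since
$\D(f)\le\|f\|_p^p$,
\[
\big\||v|^\tau Tf\big\|_{q,\infty}^p\lesssim\D(f)+\D(f)^{1/2}\|f\|_p^{p/2}
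\lesssim\D(f)^{1/2}\|f\|_p^{p/2}.
\]
Lemma~\ref{l2} also gives $\||v|^\tau Tf\|_{q,p}\lesssim\|f\|_p$. Now use
$\|F\|_{q,r}\le\|F\|_{q,p}^{p/r}\|F\|_{q,\infty}^{1-p/r}$ to obtain
\eqref{stab} for $\theta=\frac12(1-p/r)$, and hence for smaller $\theta$.

Conversely, take \eqref{test} without the factor $\chi$. Then
$\D(f)\lesssim1/M$, $\|f\|_p^p\simeq M$, and $Ph\gtrsim1$ on $\simeq M$
consecutive shells. So \eqref{stab} implies $M^{p/r}\lesssim M^{1-2\theta}$.
\end{proof}

The same decomposition improves the gradient estimates of \cite{Be1}. For
$s\ge1$ their constant is
\[
\Lambda_1=2^s\,\frac{\Gamma(\frac{m-a}2)\,\Gamma(\frac{m-b+1}2)}
{\Gamma(\frac a2)\,\Gamma(\frac{b+1}2)},
\]
which equals $a$ when $s=1$.

\begin{thm}\label{t4}
{\bf (gradient estimates)}
Let $s\ge1$, $q<\infty$, $0<\tau=N/p-N/q\le s$ and $g\in\S(\real^N)$. Set
\[
K=\big\||v|^\beta\nabla(-\Delta)^{(s-1)/2}g\big\|_p,\qquad
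\D_1(g)=K^p-\Lambda_1^p\big\||v|^{-\alpha}g\big\|_p^p .
\]
Then
\begin{align}
\big\||v|^{\tau-\alpha}g\big\|_{q,p}^p&\lesssim\D_1(g)&&\text{if }n\ge1,
\label{g1}\\
\big\||v|^{\tau-\alpha}g\big\|_{q,\infty}^{2p}&\lesssim\D_1(g)\,K^p
&&\text{if }n=0.\label{g0}
\end{align}
If $s=1$, $N\ge2$ and $g\in C_c^\infty(\{v\ne0\})$, the same conclusions hold
for every $m\ge1$ and every real $\alpha\ne m/p$, with $\beta=1-\alpha$ and
$\Lambda_1=|a|$.
\end{thm}

\begin{proof}
\step{1}
Assume \eqref{range} first, so that $m>s\ge1$. Put
\[
F=(-\Delta)^{(s-1)/2}g,\quad a_1=a+s-1,\quad h=|v|^{a_1}F,\quad
\gamma=|v||\nabla h| .
\]
Since $|F|+|\nabla F|=O((1+|w|)^{-N})$ and $0<a_1<m$, both $h$ and $\gamma$ lie
in $L^p(\mu)$, and $h\to0$ as $|v|\to0$ or $|v|\to\infty$. With
$e=(0,v/|v|)$,
\[
|v|^{\beta+m/p}\nabla F=|v|\nabla h-a_1he .
\]
Inequality \eqref{HR} for the pair $(\alpha,\beta-1)$, which is an identity if
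$s=1$, gives $\Lambda_1\||v|^{-\alpha}g\|_p\le a_1\|h\|_{L^p(\mu)}$. Expand
$\big||v|\nabla h-a_1he\big|^p$ about $-a_1he$. The linear term is a multiple
of $v\cdot\nabla_v|h|^p$, whose $\mu$-integral is zero. By \eqref{breg} in
Lemma~\ref{l1},
\begin{equation}\label{gsr}
\D_1(g)\ge K^p-a_1^p\|h\|_{L^p(\mu)}^p\simeq\int\Psi(|h|,\gamma)\,d\mu,
\qquad\Psi(y,z)=(y+z)^{p-2}z^2 .
\end{equation}
In particular $\gamma_1=\gamma\one_{\{\gamma>|h|\}}$ satisfies
$\|\gamma_1\|_{L^p(\mu)}^p\lesssim\D_1(g)$.

\step{2}
We show that $\E(H)\lesssim\D_1(g)$. For a $C^1$ function $h$ on $[0,1]$,
\begin{equation}\label{path}
|H(1)-H(0)|^2\lesssim\int_0^1\Psi(|h|,|h'|)\,dt .
\end{equation}
For $p\ge2$ this follows from the chain rule. For $p<2$ let $y=\max|h|$ and
$z=\int|h'|$. Since $\Psi$ increases in its second variable and
$|h(0)|\le y\le|h(0)|+z$, \eqref{breg} bounds the left side by $C\Psi(y,z)$.
The Cauchy-Schwarz and Jensen inequalities give
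\[
z^2\le\int\Psi(y,|h'|)\,dt\int(y+|h'|)^{2-p}\,dt
\le(y+z)^{2-p}\int\Psi(|h|,|h'|)\,dt ,
\]
and \eqref{path} follows.

Parametrize $\Omega$ by $w'=(x+|v|z,\,e^lRv)$ with $|z|\le1$, $|l|\le\ln4$ and
$R\in SO(m)$. Then $|v|^{-n}d\mu(w')$ corresponds to a multiple of
$dz\,dl\,dR$. Join $w$ to $w'$ by $w_t=(x+t|v|z,\,e^{tl}R_tv)$, where $R_t$ is
a minimal geodesic from the identity to $R$. The speed of this curve is
$\lesssim|v_t|$, and each map $w\mapsto w_t$ preserves $\mu$. Integrating
\eqref{path} therefore gives $\E(H)\lesssim\int\Psi(|h|,\gamma)\,d\mu$.

\step{3}
We have $|F|\lesssim|w|^{1-N}*|\nabla F|$, and hence
$|g|\lesssim|w|^{s-N}*|\nabla F|$ by composition of Riesz potentials. Therefore
\[
|v|^a|g|\lesssim P(|h|+\gamma_1)\lesssim P(h_1+\gamma_1)+Ph_2 .
\]
Now argue as in Theorems~\ref{t2} and~\ref{t3}, with $h_1+\gamma_1$ in place of
$h_1$. Since $\|h\|_{L^p(\mu)}\lesssim K$, this gives \eqref{g1} and
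\eqref{g0}.

\step{4}
For the last assertion, $h=|v|^ag$, and \eqref{gsr} holds with $|a|^p$ in place
of $a_1^p$. If $m=1$, treat the two half-spaces separately by even reflection,
so that Step~2 needs no rotations. Sobolev's representation on the ball
$|w'-w|<|v|/2$ gives $|h|\lesssim P_0(|h|+\gamma_1)$. Here $P_0$ has the kernel
$|v|^{m-1}|w-w'|^{1-N}\one_{\{|w-w'|<|v|/2\}}$ with respect to $\mu$. This
operator commutes with dilations, is bounded on every $L^\rho(\mu)$, and
connects $S_j$ only to $S_j$ and $S_{j\pm1}$. The case $|i|\le1$ in the proof
of Lemma~\ref{l2} thus proves that lemma for $P_0$, and Step~3 applies.
\end{proof}

For $s=1$ and $\beta=0$, inequality \eqref{g1} replaces the Lebesgue norm in
the subspace inequalities of \cite{Ma,BFT,BKS} by the stronger Lorentz norm.
For $n=\beta=0$, $sp<m$ and $p^*=mp/(m-sp)$, consider the distance to the
virtual extremals
\[
d(g)=\inf_{\lambda}\big\|g-\lambda|v|^{-m/p^*}\big\|_{p^*,\infty}\Big/
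\|g\|_{p^*,p}.
\]
Cianchi and Ferone \cite{CF} proved stability of Hardy's inequality with the
power $d(g)^{2p^*}$. Banerjee, Ganguly and Sahu \cite{BGS} obtained the
exponent $\max\{4,2p\}$, also by a decomposition into annuli, and left its
optimality open; see \cite{Sah} for weighted versions. That exponent is optimal
exactly when $p\ge2$.

\begin{cor}\label{c3}
For $0\ne g\in\S(\real^m)$ and $sp<m$,
\[
\int|(-\Delta)^{s/2}g|^p\,dv\ge\Lambda^p\big[1+c\,d(g)^{2p}\big]
\int\frac{|g|^p}{|v|^{sp}}\,dv ,
\]
and for $s=1$ and $1<p<m$,
\[
\int|\nabla g|^p\,dv\ge\Big(\frac{m-p}p\Big)^p\big[1+c\,d(g)^{2p}\big]
\int\frac{|g|^p}{|v|^p}\,dv .
\]
In neither inequality can the exponent $2p$ be lowered.
\end{cor}

\begin{proof}
Let $D$ denote either deficit and let $J=\int|g|^p|v|^{-sp}dv$. By
\eqref{stab} or \eqref{g0}, $\|g\|_{p^*,\infty}^{2p}\lesssim D(D+J)$. By
rearrangement, $J\lesssim\|g\|_{p^*,p}^p$. If $D\le J$, these give
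$d(g)^{2p}\lesssim D/J$. If $D>J$, the same bound holds because
$d(g)\lesssim1$.

For optimality, note that $t^{1/p^*}g^*(t)\to0$ as $t\to\infty$ when
$g\in L^{p^*,p}$. Hence
$|\lambda|\lesssim\|g-\lambda|v|^{-m/p^*}\|_{p^*,\infty}$, and the infimum in
$d(g)$ is comparable to $\|g\|_{p^*,\infty}$. For the first inequality use the
example from Theorem~\ref{t3} and density. For the second use
$g=|v|^{-a}\varphi(M^{-1}\ln|v|)^2$ and \eqref{gsr}, whose first relation is
then an equality. In both cases $D\lesssim1/M$, $J\simeq M$,
$\|g\|_{p^*,p}^p\lesssim M$ and $\|g\|_{p^*,\infty}\gtrsim1$. Thus
$D/J\lesssim M^{-2}\lesssim d(g)^{2p}$, while $d(g)\to0$ by the inequality
just proved.
\end{proof}

Logarithmic remainders with best constants are known in $L^p$ for differential
operators \cite{BFT,BT,Ba}. For Hardy's inequality with $p=2$, Ghoussoub and
Moradifam \cite{GM} characterized the radial remainders by an ordinary
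differential equation. The next theorem gives a criterion of that kind for all
the exponents \eqref{range}. With $\psi=(\ln\Gamma)'$, set
\[
\kappa=\frac1{2p'}\Big[\psi'\Big(\frac a2\Big)+\psi'\Big(\frac b2\Big)
-\psi'\Big(\frac{m-a}2\Big)-\psi'\Big(\frac{m-b}2\Big)\Big].
\]
For $p=2$ and $\beta=0$ this combination also occurs in \cite{BGS}.

\begin{thm}\label{t5}
{\bf (sharp logarithmic remainder)}
Let $n\ge0$. Let $W\ge0$ be a $C^1$ function defined for large $t$, with
$t^2W(t)\to1/4$ and $W'(t)=O(t^{-3})$. There is an $L$ such that
\begin{equation}\label{log}
\int_{|v|<e^{-L}}\Big[1+\kappa\,W\Big(\ln\frac1{|v|}\Big)\Big]|Tf|^p\,dw
\le\int_{\real^N}|f|^p\,dw\qquad\text{for all }f\in L^p(\real^N)
\end{equation}
if and only if $\Phi''+W\Phi=0$ has a solution that is positive for large $t$.
\end{thm}

\begin{proof}
\step{1}
Put $t=\ln(1/|v|)$, and let $Z=\ln(|v|/|v'|)$ under the probability measure
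$k(w,w')\,d\mu(w')$. By \eqref{markov},
\[
\Ex e^{zZ}=G(a+z,b-z)/G(a,b),\qquad -a<z<b .
\]
So $Z$ has exponential tails and a law independent of $w$. Let $z_0$ be its
mean and $\sigma^2$ its variance. Differentiating the logarithm twice shows
that $\kappa=2\sigma^2/p'$. On functions of $t$, the operator $P$ and its
adjoint act by $Ph(t)=\Ex h(t+Z)$ and $P^*h(t)=\Ex h(t-Z)$. With
$\omega_L=(1+\kappa W)\one_{\{t>L\}}$, inequality \eqref{log} reads
$\int\omega_L|Ph|^pd\mu\le\int|h|^pd\mu$.

\step{2}
Suppose that a positive solution exists. By Lemma~\ref{l3} there is a positive
solution of $\Phi''+(W+t^{-9/4})\Phi=0$ on some $[t_0,\infty)$, and
$\Phi'/\Phi=O(1/t)$. The equation then gives $(\ln\Phi)^{(j)}=O(t^{-j})$ for
$j=1,2,3$. Extend $\Phi$ by the constant $\Phi(t_0)$ to $t<t_0$, and let
$\phi=\Phi^{2/p}$. Then $\phi(t+z)\le C(1+|z|)^C\phi(t)$ for all $t$ and $z$.
So the event $|Z|>t/2$ makes an exponentially small contribution below, and
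Taylor's formula gives
\[
P\phi(t)=\phi(t+z_0)\Big[1+\frac{\sigma^2}2\frac{\phi''(t)}{\phi(t)}
+O(t^{-3})\Big],\qquad t\to\infty .
\]
Raise this to the power $p-1$, multiply by $\omega_{t_0}$ and evaluate at
$t-Z$. The terms $W$ and $\phi''/\phi$ may be frozen at $t$, with error
$O((1+|Z|)t^{-3})$. Expanding $\phi^{p-1}(t+z_0-Z)$ in the same way, we find
\begin{align*}
\frac{P^*[\omega_{t_0}(P\phi)^{p-1}]}{\phi^{p-1}}
&=1+\kappa W+\frac{\sigma^2}2\Big[(p-1)\frac{\phi''}\phi
+\frac{(\phi^{p-1})''}{\phi^{p-1}}\Big]+O(t^{-3})\\
&=1+\kappa\Big(W+\frac{\Phi''}\Phi\Big)+O(t^{-3})
=1-\kappa t^{-9/4}+O(t^{-3}).
\end{align*}
Hence there is a $t_1>0$ such that, for $t\ge t_1$ and every $L\ge t_0$,
\begin{equation}\label{schur}
P^*[\omega_L(P\phi)^{p-1}]\le\phi^{p-1}.
\end{equation}
For $t\le t_1$ the right side is bounded below, and the left side is at most
\[
C\,\Ex\big[(1+t_1+|Z|)^C\,\one_{\{|Z|>L-t_1\}}\big].
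\]
So \eqref{schur} holds for all $t$ once $L$ is large. For any $h$ on $\real^N$,
H\"older's inequality gives $|Ph|^p\le(P\phi)^{p-1}P(\phi^{1-p}|h|^p)$.
Multiply by $\omega_L$, integrate and use \eqref{schur} to obtain \eqref{log}.

\step{3}
Suppose that \eqref{log} holds and that no solution is eventually positive.
Write $\omega=\omega_L$. For continuous $h(t)\ge0$ of compact support,
\begin{equation}\label{line}
\int\omega\,(Ph)^p\,dt\le\int h^p\,dt .
\end{equation}
When $n\ge1$, this follows by applying \eqref{log} to $h(t)\chi(x/M)$,
rescaling $x$, and using Fatou's lemma as $M\to\infty$.

Let $W_1=W-t^{-9/4}$. By Lemma~\ref{l3} applied to $W_1$, the solutions of
$\Phi''+W_1\Phi=0$ have arbitrarily large zeros. Choose a solution that is
positive between consecutive zeros $t_1<t_2$, with $t_1$ so large that
$0<W_1\le t^{-2}$ for $t\ge t_1$. Extend it by zero and put $h=\Phi^{2/p}$. The
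constants below do not depend on $t_1$ or $t_2$.

Let $Q=\int t^{-5/2}\Phi^2dt$. Multiplying the equation by $\Phi$ and by
$t^{-2}\Phi$ gives
\[
\int\Phi'^2=\int W_1\Phi^2,\qquad\int t^{-2}\Phi'^2\lesssim Q .
\]
The integral $I=\int_{t_1}^{t_2}|\Phi'|^{5/2}\Phi^{-1/2}$ is finite because the
zeros are simple. Integration by parts and H\"older's inequality give
\[
I=3\int W_1\Phi^{3/2}|\Phi'|^{1/2}\le3I^{1/5}Q^{4/5},
\]
so $I\lesssim Q$. Let $B$ be the function in Lemma~\ref{l1}. By homogeneity and
Taylor's formula at $y=z$,
\[
B(y^{2/p},z^{2/p})\le\frac2{p'}(y-z)^2+C\,|y^{4/5}-z^{4/5}|^{5/2},
\qquad y,z\ge0 .
\]
By \eqref{mean}, $P(h^p)-(Ph)^p\le\Ex B\big(h(t+Z),h(t+z_0)\big)$. Write the
increments of $\Phi$ and $\Phi^{4/5}$ as integrals of their derivatives, and
apply Jensen's inequality. With $Y=Z-z_0$ this yields
\begin{align*}
\int\omega\,\big[P(h^p)-(Ph)^p\big]\,dt
&\le\frac2{p'}\int\Phi'(t)^2\,
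\Ex\Big[Y^2\!\int_0^1\!\omega(t-z_0-\lambda Y)\,d\lambda\Big]dt+CI\\
&\le\kappa\int(1+Ct^{-2})\Phi'^2\,dt+CI
\le\kappa\int W_1\Phi^2\,dt+CQ .
\end{align*}
On the other hand, $P^*\omega=1+\kappa W+O(t^{-3})$, so that
\[
\int\omega\,P(h^p)\,dt\ge\int(1+\kappa W)\Phi^2\,dt-CQ .
\]
Subtracting,
\[
\int\omega\,(Ph)^p\,dt-\int h^p\,dt\ge
\int\big(\kappa t^{-9/4}-Ct^{-5/2}\big)\Phi^2\,dt .
\]
For large $t_1$ this is positive, which contradicts \eqref{line}.
\end{proof}

\begin{cor}\label{c4}
Let $\ell_0=t=\ln(1/|v|)$ and $\ell_{j+1}=\ln\ell_j$. For each $i\ge0$ there
is an $L$ such that, for all $g\in\S(\real^N)$,
\[
\big\||v|^\beta(-\Delta)^{s/2}g\big\|_p^p\ge\Lambda^p\int_{|v|<e^{-L}}
\Big[1+\frac\kappa4\sum_{j=0}^i\frac1{(\ell_0\cdots\ell_j)^2}\Big]
\frac{|g|^p}{|v|^{\alpha p}}\,dw .
\]
If the coefficient of the last term in the sum is increased, the inequality
fails for every $L$.
\end{cor}

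\begin{proof}
The function $\Phi_i=(\ell_0\cdots\ell_i)^{1/2}$ solves $\Phi''+W\Phi=0$ with
$W=\frac14\sum_{j\le i}\Phi_j^{-4}$. If $\eta\Phi_i^{-4}$ is added to $W$, the
substitution $\Phi=\Phi_i\,y(\ell_{i+1})$ turns the equation into
$y''+\eta y=0$, which oscillates for $\eta>0$. Theorem~\ref{t5} gives the
inequality, and its optimality for $i\ge1$. Optimality for $i=0$ follows from
that for $i=1$.
\end{proof}

\noindent
For $s=2$ one has $\Lambda=ab$ and
$\Lambda^p\kappa/4=(ab)^{p-2}(a^2+b^2)/(2p')$. When $\beta=0$ this is the
constant of Barbatis and Tertikas \cite{BT}.

\begin{remark}
The exponents in Theorems~\ref{t2} and~\ref{t3} and the constant $\kappa$ in
Theorem~\ref{t5} are optimal. We have not determined the best multiplicative
constants in the remainders of Theorems~\ref{t1}--\ref{t4}, or the least $L$ in
Theorem~\ref{t5}. Outside the range \eqref{range}, only the first-order case in
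Theorem~\ref{t4} is treated.
\end{remark}

\section*{Appendix}

The three lemmas used above are proved here. The first compares the gap in
Jensen's inequality with a variance. The second is an off-diagonal Stein-Weiss
estimate on dyadic shells. The third shows that the borderline oscillation
problem is stable under a small perturbation.

\section*{1. Convexity and variance}

The comparison \eqref{breg} is well known. It is used for fractional Hardy
inequalities in \cite{BJLP}, for example.

\begin{lem}\label{l1}
For $y,z\in\mathbb C^d$ let $J(y)=|y|^{p/2-1}y$ and
\[
B(y,z)=|y|^p-|z|^p-p|z|^{p-2}\operatorname{Re}\langle z,y-z\rangle .
\]
Then
\begin{equation}\label{breg}
B(y,z)\simeq(|z|+|y-z|)^{p-2}|y-z|^2\simeq|J(y)-J(z)|^2 .
\end{equation}
For every random variable $X\in L^p$,
\begin{equation}\label{mean}
\Ex|X|^p-|\Ex X|^p=\min_z\Ex B(X,z)\simeq\Ex|J(X)|^2-|\Ex J(X)|^2 .
\end{equation}
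\end{lem}

\begin{proof}
The case $z=0$ of \eqref{breg} is clear, and homogeneity reduces the rest to
$|z|=1$. All three expressions are continuous and positive for $y\ne z$. They
are comparable to $|y-z|^2$ near $y=z$ and to $|y|^p$ at infinity. This proves
\eqref{breg}. The equality in \eqref{mean} follows from
\[
\Ex B(X,z)=\Ex|X|^p-|\Ex X|^p+B(\Ex X,z).
\]
Since $J$ is onto, $\min_z\Ex|J(X)-J(z)|^2$ is the variance of $J(X)$. Now use
\eqref{breg}.
\end{proof}

\section*{2. Off-diagonal estimate}

We use O'Neil's inequality \cite{ON}:
$\|K*F\|_{q,p}\lesssim\|K\|_{e,\infty}\|F\|_p$ for $1<p<q<\infty$ and
$1/e=1-1/p+1/q$.

\begin{lem}\label{l2}
Let $n\ge0$, $q<\infty$ and $0<\tau=N/p-N/q\le s$. Fix $\rho\in(p,q)$ with
$n(1/p-1/\rho)\le\varepsilon/2$, and put
$\|F\|_*=\||v|^{\tau-m/p}F\|_{q,p}$. Then
\begin{equation}\label{od1}
\|Ph\|_*\lesssim\|h\|_{L^p(\mu)} .
\end{equation}
If $h=u_j(x)$ on each $S_j$, then
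\begin{equation}\label{od2}
\|Ph\|_*^p\lesssim\sum_j\big([u_j]_{j,\rho}+[u_j]_{j,\infty}\big)^p .
\end{equation}
\end{lem}

\begin{proof}
The quantity $\|F\|_{q,p}^p$ is a multiple of
$\int_0^\infty|\{|F|>\lambda\}|^{p/q}\lambda^{p-1}d\lambda$. Since $p<q$, it
follows that $\|F\|_*^p\le\sum_j\|F\one_{S_j}\|_*^p$. Let
$\lambda_i=\|h\one_{S_i}\|_{L^p(\mu)}$ for \eqref{od1}, and
$\lambda_i=[u_i]_{i,\rho}+[u_i]_{i,\infty}$ for \eqref{od2}. The space
$L^{q,p}$ is normable, so by Young's inequality on $\mathbb Z$ it suffices to
prove
\[
\big\|\one_{S_j}P(h\one_{S_i})\big\|_*\lesssim2^{-\varepsilon|i-j|/2}\lambda_i .
\]
The dilation $h\mapsto2^{jn/p}h(2^j\,\cdot)$ reduces this to $j=0$. On $S_0$
the weights are comparable to $1$, and
\begin{equation}\label{between}
\|F\one_{S_0}\|_*\lesssim\|F\|_{L^\rho(S_0)}+\|F\|_{L^\infty(S_0)} .
\end{equation}

Suppose $|i|\ge2$, and let $\ell=\max(1,2^i)$. For $v\in A_0$ and $v'\in A_i$,
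\[
k(w,w')\lesssim2^{-\varepsilon|i|}\,\ell^{-n}\big(1+|x-x'|/\ell\big)^{-n-a-b}.
\]
As a function of $x-x'$, the right side has norm $\lesssim2^{-\varepsilon|i|}$
in every $L^e(\real^n)$, $1\le e\le\infty$. Apply Minkowski's inequality in
$v'$ and Young's inequality in $x$. For \eqref{od1}, this bounds the right side
of \eqref{between} by
$2^{-\varepsilon|i|}\int_{A_i}\|h(\cdot,v')\|_p\,d\nu
\lesssim2^{-\varepsilon|i|}\lambda_i$. For \eqref{od2}, it gives the bound
$2^{-\varepsilon|i|}\|u_i\|_\rho\le2^{-\varepsilon|i|/2}\lambda_i$.

Suppose $|i|\le1$. For \eqref{od2}, use \eqref{between} and the boundedness of
$P$ on $L^\rho(\mu)$ and $L^\infty$. For \eqref{od1}, the kernel is
$\lesssim K(w-w')$ with $K=|w|^{s-N}\one_{\{|v|\le8\}}$. For $|w|\le1$ we have
$K\le|w|^{\tau-N}$. For $|w|>1$ the function $K$ is bounded and integrable,
because $N-s>n$. So $K\in L^{N/(N-\tau),\infty}$, and O'Neil's inequality
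applies.
\end{proof}

\section*{3. Oscillation}

\begin{lem}\label{l3}
Let $W$ be continuous with $t^2W(t)\to1/4$, and suppose that $\Phi''+W\Phi=0$
has a solution $\Phi$ that is positive for large $t$. Then
$t\Phi'/\Phi\to1/2$, and the equation with $W+t^{-9/4}$ in place of $W$ also
has a solution that is positive for large $t$.
\end{lem}

\begin{proof}
The function $y=t\Phi'/\Phi$ satisfies $ty'=-(y-\frac12)^2+o(1)$. Fix $\eta>0$.
If $y\le\frac12-\eta$ at a sufficiently large $t$, then $y$ tends to $-\infty$
in finite time, which is impossible. For large $t$, $ty'\le-\eta^2/2$ wherever
$y\ge\frac12+\eta$, so $y$ eventually stays below $\frac12+\eta$. Hence
$y\to\frac12$. The positive function $\Phi_1=\Phi\exp(-32t^{-1/4})$ satisfies
\[
-\Phi_1''/\Phi_1=W+t^{-9/4}\big(10-16y-64t^{-1/4}\big)\ge W+t^{-9/4}
\]
for large $t$. Sturm's comparison theorem completes the proof.
\end{proof}

\end{document}
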